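\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\BP}{{\bf P}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\vir}{{\rm vir}}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf On the 1-Sectional Prepotential\\[1mm]
of Schoen's Calabi-Yau 3-folds}

\bigskip
Claude. Autonomous unpublished manuscript

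\bigskip
{\bf Abstract}
\end{center}

\begin{quote}
{\footnotesize
We give a short proof of the formula of Hosono, Saito and Stienstra for the
1-sectional part of the A-model prepotential of Schoen's Calabi-Yau 3-fold,
without the conjecture assumed in their paper. The power of Dedekind's eta
function in the formula is obtained from a single associativity relation in the
small quantum cohomology of a rational elliptic surface. This relation says
that the generating function of the invariants is the reciprocal of a theta
series, which is evaluated by identities of Jacobi and Gauss. The proof stays
in genus zero, and it requires no degeneration and no analysis of multiple
covers.}
\end{quote}

\section{Introduction}

Let $W=S_1\times_{\BP^1}S_2$ be the fiber product of two generic rational
elliptic surfaces, known as Schoen's Calabi-Yau 3-fold \cite{Sch}. Hosono, Saito
and Stienstra \cite{HSS} found a closed formula for the part $\Psi_{A,1}$ of its
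A-model prepotential which comes from classes of degree one over $\BP^1$.
Our aim is to prove this formula in a simple way.

A genus zero curve in such a class consists of a section together with rational
curves in the singular fibers, and the latter may be multiply covered. The
difficulty is to find what these curves contribute. In \cite{HSS} the answer is
assumed, as Conjecture~5.1 of that paper. We avoid the question, in three steps.

\begin{itemize}
\item The invariants of $W$ in degree one are products of invariants of $S_1$
and $S_2$. Because of the translations by sections, those of each surface form
a single sequence $a_0,a_1,\ldots$.

\item We apply associativity to four divisor classes $F,F,\e_1,\e_2$ on the
surface whose pairwise intersection numbers vanish. Only the $a_n$ survive in
the relation. It states that $\theta(q)\sum a_nq^{n-1/2}$ has derivative zero,
where $\theta$ is a theta series of a translate of $E_8$.

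\item The series $\theta$ is a product of eight series in one summation index,
and equals $\frac12q^{1/2}\prod_{m\geq1}(1-q^m)^{12}$.
\end{itemize}

The result is Theorem~1.1 of \cite{HSS}, in all 19 variables and with its
conjectural hypothesis removed. The variables are defined in
Section~\ref{s:prep}.

\begin{Theorem}\label{t:main}
For every $W$ satisfying the genericity Assumption~\ref{as:generic},
$$
\Psi_{A,1}=\sum_{n=1}^{\infty}\frac1{n^3}
\Bigl(p\prod_{j=1}^8q_js_j\Bigr)^n A(n\tau_1,n\z)\,A(n\tau_2,n\y),
$$
where
$$
A(\tau,\x)=\Theta^{root}_{E_8}(\tau,\x)\prod_{m\geq1}(1-e^{2\pi im\tau})^{-12}.
$$
\end{Theorem}
By Euler's formula, the last product is the twelfth power of the generating
function of partitions, which is how it is written in \cite{HSS}.

Section~\ref{s:mw} describes $W$ and the classes of sections. In
Section~\ref{s:prep} we state the general properties of Gromov-Witten
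invariants that we use, define $\Psi_{A,1}$, and pass from $W$ to the surfaces.
Section~\ref{s:count} determines the $a_n$ and proves the theorem. The series
$\theta$ is evaluated in the Appendix (Section~\ref{s:app}).

\medskip
We close the introduction with the earlier work. The values of the $a_n$
(Proposition~\ref{p:surface}) are due to Bryan and Leung \cite[Theorem~1.2]{BL}.
They decompose the spaces of multiple covers of a nodal fiber, match the
obstruction theories with those of other blow-ups of $\BP^2$, and conclude with
Cremona transformations and a count of partitions. The shortest earlier proof
known to us is that of Ionel and Parker \cite{IP}, for which see also the
corrected account of Tehrani and Zinger \cite[\S6]{TZ}. The idea of
characterizing the series by a first order differential equation comes from
there. Their equation is found by calculating a genus one descendant series
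twice, once by the topological recursion relation and once by the symplectic
sum formula. This needs relative invariants, the genus one invariants of the
fiber classes, and invariants of $T^2\times S^2$. Here Lemmas~\ref{l:wdvv}
and~\ref{l:theta} replace all of these.

Associativity on blow-ups of $\BP^2$ was used by Kontsevich and Manin \cite{KM},
Crauder and Miranda \cite{CM}, and G\"ottsche and Pandharipande \cite{GP}.
Lemma~\ref{l:wdvv} is a linear combination of the relations $(R_{i,j,k,l})$ of
\cite{GP}. Bryan and Leung remark that the recursions of \cite{GP} confirm their
formula term by term but do not make its modularity apparent. What seems to be
new here is the choice of a relation which can be solved in closed form.

For $W$ itself, Oberdieck and Pixton \cite{OP} reduce the theory in all genera
to rational elliptic surfaces by a degeneration and a relative product formula.
They also express the degree one part by the Igusa cusp form. Our genus zero
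reduction uses only the general theorems of \cite{B2} and \cite{KKP} on products
and on hypersurfaces. The same infinite product arises for invariants defined
by sheaves; see \cite{HST,Zh}.

\section{Schoen's Calabi-Yau 3-folds and Mordell-Weil lattices}
\label{s:mw}

Let $f_i:S_i\to\BP^1$ $(i=1,2)$ be smooth projective rational elliptic surfaces
over $\C$, each with a chosen zero section. The class $F_i$ of a fiber is
$-K_{S_i}$. Genericity has the same meaning as in \cite{HSS}.

\begin{Assumption}\label{as:generic}
All singular fibers of $f_1$ and $f_2$ are of type $I_1$, and the two maps have
no critical value in common.
\end{Assumption}

Then $W=S_1\times_{\BP^1}S_2$ is a smooth divisor in $S_1\times S_2$ with
trivial canonical class.

Let $S$ be either surface, with zero section $O$, fiber class $F$ and group of
sections $MW(S)$. We identify $\Pic(S)=H^2(S,\Z)=H_2(S,\Z)$. Let $\Lambda$ be the
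orthogonal complement of $O$ and $F$, with the forms
$B(\gamma,\gamma')=-\gamma\cdot\gamma'$ and $Q(\gamma)=B(\gamma,\gamma)$.
The next lemma is classical \cite{Man,Shi}, and we include its proof.

\begin{Lemma}\label{l:mw}
The lattice $(\Lambda,B)$ is isometric to $E_8$, and orthogonal projection gives
an isomorphism of groups $MW(S)\to\Lambda$. The section corresponding to
$\gamma\in\Lambda$ has class
\begin{equation}\label{eq:section}
\sigma_\gamma=O+\gamma+\tfrac12Q(\gamma)F .
\end{equation}
Each class $\beta$ with $F\cdot\beta=1$ is uniquely of the form
$\sigma_\gamma+nF$ with $\gamma\in\Lambda$ and $n\in\Z$, and
\begin{equation}\label{eq:int}
(\sigma_\gamma+mF)\cdot(\sigma_{\gamma'}+nF)=\tfrac12Q(\gamma-\gamma')+m+n-1 .
\end{equation}
\end{Lemma}

\begin{pf}
By adjunction every section has square $-1$. So $\Z O\oplus\Z F$ is unimodular
of signature $(1,1)$, while $\Pic(S)$ is unimodular of signature $(1,9)$. Hence
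$\Pic(S)=\Z O\oplus\Z F\oplus\Lambda$, and $B$ is unimodular and positive
definite of rank $8$. It is even because
$\gamma^2\equiv K_S\cdot\gamma=0\pmod 2$. Thus $\Lambda\simeq E_8$.

Since all fibers are reduced and irreducible, restriction to the generic fiber
$E$ identifies $\Pic(S)/\Z F$ with $\Pic(E)$. Therefore
$\Lambda\simeq\Pic(E)/\Z O\simeq MW(S)$. The section corresponding to $\gamma$
has class $O+\gamma+kF$ for some $k$, and its square is $-1$ only for
$k=Q(\gamma)/2$. The remaining assertions follow from (\ref{eq:section}).
\end{pf}

In particular $Q(\gamma)=2(O+F)\cdot\sigma_\gamma$, so $Q$ is the N\'eron-Tate
height used in \cite{HSS}. Choose simple roots $\alpha_1,\ldots,\alpha_8$ of
$\Lambda$ and put $\alpha_0=0$. Translation by a section is an automorphism of
$S$, since the fibration is relatively minimal. The pull-back of $O+F$ under
translation by $\alpha_j$ is $L_j=\sigma_{-\alpha_j}+F$, and (\ref{eq:int}) gives
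\begin{equation}\label{eq:degree}
L_j\cdot(\sigma_\gamma+nF)=\tfrac12Q(\gamma+\alpha_j)+n\qquad(0\leq j\leq8).
\end{equation}
We keep the name $L_j$ for these classes on $S_1$ and call them $M_j$ on $S_2$.
The same letters denote their pull-backs to $W$, where $F$ denotes the common
pull-back of $F_1$ and $F_2$.

\section{Gromov-Witten invariants and the 1-sectional prepotential}
\label{s:prep}

For a smooth projective variety $X$, the space $\Mb_{0,k}(X,\beta)$ of
$k$-pointed genus zero stable maps has a virtual class of dimension
$\dim X-3-K_X\cdot\beta+k$. For cohomology classes $x_j$ of even degree put
$$
\langle x_1,\ldots,x_k\rangle^X_\beta
=\int_{[\Mb_{0,k}(X,\beta)]^\vir}\prod_j\ev_j^*x_j .
$$
These numbers are invariant under automorphisms of $X$, and vanish unless
$\beta$ is effective or zero. If $\beta\neq0$ and $\Mb_{0,0}(X,\beta)$ has virtual
dimension zero, we write $N_X(\beta)$ for the degree of its virtual class.

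We use four general facts. The first two are among the axioms of \cite{KM},
proved in \cite{B1}. In (b) and (c) the varieties are assumed to have no odd
cohomology.

\begin{itemize}
\item[(a)] One has $\langle x,y,z\rangle_0=\int_Xxyz$. For $\beta\neq0$ and a
divisor class $D$, one has $\langle x,y,1\rangle_\beta=0$ and
$\langle D,x_1,\ldots,x_k\rangle_\beta
=(D\cdot\beta)\langle x_1,\ldots,x_k\rangle_\beta$.

\item[(b)] (Associativity.) If $T_a$ and $T^a$ are dual homogeneous bases of
$H^*(X,\Q)$, then
$$
I_\beta(x,y\,|\,z,w)=\sum_{\beta'+\beta''=\beta}\ \sum_a
\langle x,y,T_a\rangle_{\beta'}\langle T^a,z,w\rangle_{\beta''}
$$
is symmetric in $x,y,z,w$.

\item[(c)] (Products, \cite{B2}.) One has
$$
\langle x_1\otimes y_1,x_2\otimes y_2,x_3\otimes y_3
\rangle^{X_1\times X_2}_{(\beta_1,\beta_2)}
=\langle x_1,x_2,x_3\rangle^{X_1}_{\beta_1}
\langle y_1,y_2,y_3\rangle^{X_2}_{\beta_2}.
$$

\item[(d)] (Hypersurfaces, \cite{KKP}.) Let $\iota:Z\hookrightarrow X$ be a
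smooth divisor with $\cO_X(Z)$ globally generated. As $\mu:C\to X$ runs over
$\Mb_{0,k}(X,\beta)$, the spaces $H^0(C,\mu^*\cO_X(Z))$ form a vector bundle
$V_Z$ of rank $Z\cdot\beta+1$, and
$$
\sum_{\iota_*\eta=\beta}\langle\iota^*x_1,\ldots,\iota^*x_k\rangle^Z_\eta
=\int_{[\Mb_{0,k}(X,\beta)]^\vir}c_{\rm top}(V_Z)\prod_j\ev_j^*x_j .
$$
\end{itemize}

The coefficients $n(\eta)$ of the A-model prepotential of $W$ are related to the
Gromov-Witten invariants by $N_W(\eta)=\sum_{d|\eta}d^{-3}n(\eta/d)$. (The
invariants are described symplectically in \cite{HSS}; the symplectic and
algebraic definitions agree \cite{LT,Sie}.) A class with $F\cdot\eta=1$ is
indivisible, so for it $n(\eta)=N_W(\eta)$.

\begin{Definition}[\cite{HSS}]
{\rm The {\em 1-sectional prepotential} of $W$ is the formal series
$$
\Psi_{A,1}=\sum_{F\cdot\eta=1}N_W(\eta)\sum_{n\geq1}\frac{(T^\eta)^n}{n^3},
\qquad
T^\eta=p\prod_{j=0}^8q_j^{L_j\cdot\eta}s_j^{M_j\cdot\eta},
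$$
where $\eta$ runs over $H_2(W,\Z)$.}
\end{Definition}

The other notation in Theorem~\ref{t:main} is as follows. Write
$q_j=e^{2\pi iz_j}$ and $s_j=e^{2\pi iy_j}$, and put
$$
\tau_1=\sum_{j=0}^8z_j,\quad\tau_2=\sum_{j=0}^8y_j,\quad
\z=(z_1,\ldots,z_8),\quad\y=(y_1,\ldots,y_8),
$$
$$
\Theta^{root}_{E_8}(\tau,\x)=\sum_{\gamma\in E_8}
\exp 2\pi i\Bigl(\frac\tau2Q(\gamma)+\sum_{j=1}^8x_jB(\gamma,\alpha_j)\Bigr).
$$

\begin{Proposition}\label{p:product}
Let $\beta_i\in H_2(S_i,\Z)$ satisfy $F_i\cdot\beta_i=1$, and let
$\iota:W\hookrightarrow S_1\times S_2$ be the inclusion. Then
$$
\sum_{\iota_*\eta=(\beta_1,\beta_2)}N_W(\eta)=N_{S_1}(\beta_1)\,N_{S_2}(\beta_2).
$$
\end{Proposition}

The idea is that a curve of bidegree $(1,1)$ in $\BP^1\times\BP^1$ is the
diagonal as soon as it passes through three points of the diagonal.

\medskip
\begin{pf}
Put $X=S_1\times S_2$ and $Y=\BP^1\times\BP^1$. Let $h_1,h_2\in H^2(Y)$ be the
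pull-backs of the point classes, and let $\Delta\subset Y$ be the diagonal. The
space $M=\Mb_{0,3}(Y,(1,1))$ is smooth and proper of dimension $6$, because $Y$
is homogeneous. It is connected, because $\Mb_{0,0}(Y,(1,1))=|\Delta|=\BP^3$ and
forgetting a marked point has connected fibers. So a class in $H^{12}(M,\Q)$ is
determined by its integral. It follows that
\begin{equation}\label{eq:top}
c_3(V_\Delta)\prod_{j=1}^3\ev_j^*h_1=\prod_{j=1}^3\ev_j^*(h_1h_2),
\end{equation}
for $\langle pt,pt,pt\rangle^{\BP^1}_1=1$, so that both sides have integral $1$,
by (d) and (c) respectively.

Composing with $f_1\times f_2$ and stabilizing defines a morphism
$\Mb_{0,3}(X,(\beta_1,\beta_2))\to M$ compatible with evaluation. It pulls
$V_\Delta$ back to $V_W$. Indeed $W=(f_1\times f_2)^*\Delta$, and the
stabilization $c:C\to C'$ of a family of curves satisfies $c_*\cO_C=\cO_{C'}$.
Now pull back (\ref{eq:top}) and integrate over the virtual class. By (d) on the
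left and (c) on the right we get
$$
\sum_{\iota_*\eta=(\beta_1,\beta_2)}\langle F,F,F\rangle^W_\eta
=\langle F_1,F_1,F_1\rangle^{S_1}_{\beta_1}
\langle F_2,F_2,F_2\rangle^{S_2}_{\beta_2}.
$$
All the divisors have degree one on the curve classes, so (a) gives the
assertion.
\end{pf}

\section{Counting by Associativity and Proof of Theorem~\ref{t:main}}
\label{s:count}

Let $S$ again be either surface. Write $N=N_S$ and $a_n=N(O+nF)$.

\begin{Lemma}\label{l:a}
We have $N(\sigma_\gamma+nF)=a_n$ for all $\gamma\in\Lambda$. Moreover $a_n=0$
for $n<0$, and $a_0=1$.
\end{Lemma}

\begin{pf}
Translation by $\gamma$ takes $O+nF$ to $\sigma_\gamma+nF$. The divisor $O+F$ is
nef, since it has degrees $0$ and $1$ on its two components. Its degree on
$O+nF$ is $n$, so this class is not effective for $n<0$. The only stable map of
class $O$ is the inclusion of $O$. It counts once, because its normal bundle
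$\cO(-1)$ has no cohomology.
\end{pf}

Choose an orthonormal basis $\e_1,\ldots,\e_8$ of $(\Lambda\otimes\Q,B)$ in which
$\Lambda$ has the usual form
\begin{equation}\label{eq:e8}
\Lambda=\Bigl\{x\in\Z^8\cup(\Z+\tfrac12)^8\ \Big|\ \sum_jx_j\in2\Z\Bigr\}.
\end{equation}

\begin{Lemma}\label{l:wdvv}
If $F\cdot\beta=2$, then
$$
\sum N(\beta')N(\beta'')\,(\beta'\cdot\beta'')\,
\bigl(\e_1\cdot(\beta''-\beta')\bigr)\bigl(\e_2\cdot(\beta''-\beta')\bigr)=0,
$$
where the sum is over $\beta'+\beta''=\beta$ with $F\cdot\beta'=F\cdot\beta''=1$.
\end{Lemma}

\begin{pf}
Let $x,y,z,w$ be the classes $F,F,\e_1,\e_2$ in some order, and consider
$I_\beta(x,y\,|\,z,w)$. Since $xy=zw=0$, the terms with $\beta'=0$ or $\beta''=0$
vanish. In any other nonzero term, the virtual dimension forces $T_a$ to have
complex degree $F\cdot\beta'$ and $T^a$ to have complex degree $F\cdot\beta''$.
By (a) neither degree is $0$, so both are $1$. Using (a) again and
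$\sum_a(T_a\cdot\beta')(T^a\cdot\beta'')=\beta'\cdot\beta''$, we find
$$
I_\beta(x,y\,|\,z,w)=\sum N(\beta')N(\beta'')\,(\beta'\cdot\beta'')\,
(x\cdot\beta')(y\cdot\beta')(z\cdot\beta'')(w\cdot\beta''),
$$
summed as in the statement. Hence the equality
$I_\beta(F,F\,|\,\e_1,\e_2)=I_\beta(F,\e_1\,|\,F,\e_2)$ reads
$$
\sum N(\beta')N(\beta'')\,(\beta'\cdot\beta'')\,
\bigl(\e_1\cdot(\beta''-\beta')\bigr)(\e_2\cdot\beta'')=0 .
$$
Add to this the same equation with $\beta'$ and $\beta''$ interchanged.
\end{pf}

\begin{Proposition}\label{p:surface}
$\displaystyle\sum_{n\geq0}a_nq^n=\prod_{m\geq1}(1-q^m)^{-12}$.
\end{Proposition}

\begin{pf}
Let $\lambda=\e_1+\e_2$, a root of $\Lambda$. In the field $\Q((q^{1/2}))$ put
\begin{equation}\label{eq:theta}
g=\sum_{n\geq0}a_nq^{n-1/2},\qquad
\theta=\sum_{u\in\Lambda+\lambda/2}u_1u_2\,q^{Q(u)},
\end{equation}
where $u_j=B(u,\e_j)$. We apply Lemma~\ref{l:wdvv} to $\beta=2O+\lambda+kF$ with
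$k\in\Z$. By Lemma~\ref{l:mw}, the decompositions of $\beta$ are
$$
\beta'=\sigma_{\lambda/2+u}+mF,\qquad\beta''=\sigma_{\lambda/2-u}+nF,
$$
where $u\in\Lambda+\lambda/2$ and $m,n\in\Z$ satisfy $Q(u)+m+n=k-\frac12$. For
these, $\beta'\cdot\beta''=2Q(u)+m+n-1$ and $\e_j\cdot(\beta''-\beta')=2u_j$.
With Lemma~\ref{l:a} we obtain
\begin{equation}\label{eq:rec}
\sum_{Q(u)+m+n=k-1/2}
\Bigl(2Q(u)+(m-\tfrac12)+(n-\tfrac12)\Bigr)\,u_1u_2\,a_ma_n=0 .
\end{equation}
Multiply by $q^{k-3/2}=q^{Q(u)}q^{m-1/2}q^{n-1/2}$ and sum over $k$. With
$\partial=q\,d/dq$ the result is
$$
0=2g^2\,\partial\theta+2\theta g\,\partial g=2g\,\partial(g\theta).
$$
As $g\neq0$, the product $g\theta$ is constant. By Lemma~\ref{l:theta} below,
$\theta=\frac12q^{1/2}\prod(1-q^m)^{12}$. Since $a_0=1$ the constant is
$\frac12$, and the proposition follows.
\end{pf}

\begin{Example}
{\rm We have $\theta=\frac12q^{1/2}-6q^{3/2}+27q^{5/2}-\cdots$. For $k=2$ and
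$k=3$, relation (\ref{eq:rec}) is $a_1-12=0$ and $2a_2+a_1^2-36a_1+108=0$. This
gives $a_1=12$ and $a_2=90$. The number of singular fibers was not used in
finding these values.}
\end{Example}

\begin{pf}[Proof of Theorem~\ref{t:main}]
For $1\leq j\leq8$ we have
$\frac12Q(\gamma+\alpha_j)=\frac12Q(\gamma)+B(\gamma,\alpha_j)+1$. So for
$\beta=\sigma_\gamma+nF_1$ on $S_1$, formula (\ref{eq:degree}) gives
$$
\prod_{j=0}^8q_j^{L_j\cdot\beta}=\Bigl(\prod_{j=1}^8q_j\Bigr)\,e^{2\pi in\tau_1}
\exp2\pi i\Bigl(\frac{\tau_1}2Q(\gamma)+\sum_{j=1}^8z_jB(\gamma,\alpha_j)\Bigr).
$$
Multiply by $N_{S_1}(\beta)=a_n$ and sum over $\gamma\in\Lambda$ and $n\geq0$.
This is legitimate, since each power of $q_0$ occurs in only finitely many
terms. By Proposition~\ref{p:surface},
$$
\sum_{F_1\cdot\beta=1}N_{S_1}(\beta)\prod_{j=0}^8q_j^{L_j\cdot\beta}
=\Bigl(\prod_{j=1}^8q_j\Bigr)A(\tau_1,\z).
$$
The same holds on $S_2$ with $M_j,s_j,\tau_2,\y$. The monomial $T^\eta$ depends
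only on $\iota_*\eta$, so Proposition~\ref{p:product} yields
$$
\sum_{F\cdot\eta=1}N_W(\eta)\,T^\eta
=p\Bigl(\prod_{j=1}^8q_js_j\Bigr)A(\tau_1,\z)\,A(\tau_2,\y).
$$
Replace $p,q_j,s_j$ by their $n$-th powers, divide by $n^3$ and sum over
$n\geq1$.
\end{pf}

\section{Appendix: A theta series of the $E_8$ lattice}
\label{s:app}

We need two classical consequences of the triple product formula, due to Jacobi
and Gauss (see \cite[Theorems 357 and 352]{HW}):
\begin{align}
\sum_{n\in\Z}(-1)^n(n+\tfrac12)\,q^{(n+1/2)^2}
&=q^{1/4}\prod_{m\geq1}(1-q^{2m})^3,\label{eq:jacobi}\\
\sum_{n\in\Z}(-1)^nq^{n^2}
&=\prod_{m\geq1}\frac{(1-q^m)^2}{1-q^{2m}}.\label{eq:gauss}
\end{align}

\begin{Lemma}\label{l:theta}
The series $\theta$ in $(\ref{eq:theta})$ equals
$\frac12q^{1/2}\prod_{m\geq1}(1-q^m)^{12}$.
\end{Lemma}

\begin{pf}
Write $u=x+(\frac12,\frac12,0,\ldots,0)$ with $x$ as in (\ref{eq:e8}). The
reflection $u_1\mapsto-u_1$ changes the sign of $u_1u_2q^{Q(u)}$ and lowers
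$\sum x_j$ by $2u_1$.

For $x\in(\Z+\frac12)^8$ the integer $2u_1$ is even, so these terms of $\theta$
cancel. For $x\in\Z^8$ it is odd, so the sum over $x\in\Z^8$ with $\sum x_j$ odd
is the negative of the sum with $\sum x_j$ even. Consequently
\begin{align*}
2\theta&=\sum_{x\in\Z^8}(-1)^{x_1+\cdots+x_8}u_1u_2\,q^{Q(u)}\\
&=\Bigl(\sum_{n\in\Z}(-1)^n(n+\tfrac12)\,q^{(n+1/2)^2}\Bigr)^2
\Bigl(\sum_{n\in\Z}(-1)^nq^{n^2}\Bigr)^6 .
\end{align*}
On substituting (\ref{eq:jacobi}) and (\ref{eq:gauss}), the factors $1-q^{2m}$
cancel and $q^{1/2}\prod(1-q^m)^{12}$ remains.
\end{pf}

\end{document}
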